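\documentclass[UKenglish,runningheads,envcountsect,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}
\numberwithin{equation}{section}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\hgt}{\mathsf{ht}}

\begin{document}

\title{Quasipolynomial Computation\\ of Nested Fixpoints without Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Nested Fixpoints without Games}
\institute{}
\maketitle

\begin{abstract}
Hausmann and Schr\"oder have shown that a system of least and greatest
fixpoint equations over a finite lattice reduces to a single greatest
fixpoint indexed by the nodes of a universal graph, and can therefore
be solved with quasipolynomially many evaluations of its equations.
Their proof rests on fixpoint games, history-free determinacy, and a
progress measure algorithm. We give a short self-contained proof that
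needs none of these. The steps of plain nested iteration form an even
graph, and deleting the steps that contribute nothing new leaves a
graph small enough to map into the universal graph. This proves one
half of the theorem; the steps for the order-dual system prove the
other. As a by-product, the height of the lattice replaces the size of
a basis in all bounds.
\end{abstract}

\section{Introduction}

Winning regions of parity games, truth sets of $\mu$-calculus formulae,
and many of their quantitative relatives are solutions of systems
\[
  X_i=_{\eta_i} f_i(X_0,\dots,X_k)\qquad (0\le i\le k),
\]
where the $f_i$ are monotone functions on a finite lattice~$L$ and
$\eta_i\in\{\mu,\nu\}$ selects the least or the greatest fixpoint.
Solving such a system by nested iteration may take exponentially many
steps. After Calude et al.~\cite{CJKLS} had solved parity games in
quasipolynomial time, Hausmann and Schr\"oder~\cite{HS} extended this
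result to arbitrary systems. Their main theorem
\cite[Theorem~5.3]{HS} says that the solution can be read off from one
greatest fixpoint, the \emph{chained product} of the system with any
suitable universal graph. They conclude that quasipolynomially many
evaluations of the~$f_i$ suffice, and polynomially many if the
alternation depth is logarithmic \cite[Corollaries~6.5 and~6.6]{HS}.

The contribution of this paper is a simpler proof of these results. The
original proof imports the characterization of solutions by fixpoint
games~\cite{BKMP} and the history-free determinacy of parity
games~\cite{EJ}. It extracts small witnesses from strategies in one
direction, and turns witnesses into strategies in the other. To count
evaluations, it then equips a universal tree with a simulation order
and verifies a lifting algorithm. Our proof assumes only the
Knaster--Tarski theorem and Kleene iteration.

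In more detail, we list the tuples visited by nested iteration, keeping
only the last round of each greatest fixpoint, and let each step point
to the steps that justify it. One induction shows that this
\emph{trace} is an even graph (Lemma~\ref{lem:trace}). The trace may be
exponentially long. However, the join of the values computed so far can
increase at most~$H$ times, where $H$ is the height of $L^{k+1}$, and
all other steps can be deleted. This deletion takes the place of
history-free determinacy, and shows that the chained product reaches
the solution. If the chained product exceeded the solution, then the
trace of the dual system would yield a sequence of labels that is both
even and odd (Theorem~\ref{thm:main}). Finally, the chained product can
be computed by ordinary iteration, because the argument of the
equations at any one node changes at most $H$ times
(Corollary~\ref{cor:qp}).

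The statements obtained in this way are somewhat stronger than the
original ones. If $L$ has a basis of size~$n$, then $H\le n(k+1)$,
and~$H$ can be exponentially smaller. We also correct a slip
in~\cite{HS}: the size parameter of the universal graph is printed
there as $n(d+1)$, with $d$ the alternation depth, and has to be read
as $n(k+1)$ (Remark~\ref{rem:slip}).

\paragraph{Related Work}
Two other proofs of the quasipolynomial bound are close to our subject.
Arnold, Niwi\'nski and Parys~\cite{ANP} treat directly nested fixpoints
over $\{0,1\}^n$. They also avoid games, working instead with
restrictions of the given function, dominions, and decompositions of
dominions that embed into universal trees. Jurdzi\'nski, Morvan and
Thejaswini~\cite{JMT} treat finite lattices by adapting an attractor
decomposition algorithm to fixpoint games. Both papers are phrased in
terms of universal trees. Our proof needs no dominions or attractors,
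and covers arbitrary universal graphs.

Several of our ingredients have precedents. The entries of a trace are
the approximants behind the signatures of Streett and
Emerson~\cite{SE} and the lattice-theoretic progress measures of Hasuo
et al.~\cite{HSC}. Baldan et al.~\cite{BKMP} use $\mu$-approximants and
their duals to prove their game characterization, and Bruse et
al.~\cite{BFL} extract strategies for parity games from runs of
fixpoint iteration. The bound on the number of steps that we keep
parallels the bound on the number of leaves in the trees
of~\cite{JL,ANP}. Universal graphs for parity are due to Colcombet and
Fijalkow~\cite{CF}. Lemma~\ref{lem:univ}, which we prove for
completeness, is the halving construction of Jurdzi\'nski and
Lazi\'c~\cite{JL} in graph form (see also~\cite{CDFJLP,CFGO}).
Re-evaluating an equation only when its argument changes is a standard
device, and similar counts appear in~\cite{Seidl,ANP}.

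Recent preprints give polynomial-time algorithms for
$\ell_\infty$-contractions and parity games by different and much more
involved methods~\cite{Fearnley,Comin}. We do not use them, and make no
claim that the quasipolynomial bound is optimal.

\section{Notation and Preliminaries}

We write $[k]=\{0,\dots,k\}$ and take logarithms to base~$2$. A
\emph{graph with labels in $[d]$} is a pair $(Z,K)$ with
$K\subseteq Z\times[d]\times Z$; we put
$K_a(q)=\{q'\mid(q,a,q')\in K\}$. The \emph{dominant label} of an
infinite path is the largest label that occurs on it infinitely often.
A graph is \emph{even} if all its infinite paths have an even dominant
label. A \emph{homomorphism} is a map on nodes that preserves edges
together with their labels.

\paragraph{Lattices and Fixpoints}
We fix a finite lattice $(L,\sqsubseteq)$ with least element~$\bot$ and
greatest element $\top\neq\bot$. Tuples and functions are ordered
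pointwise. The \emph{height} $\hgt(L)$ is the largest number of strict
steps in a chain in~$L$. A \emph{basis} is a set $B\subseteq L$ such
that each $x\in L$ is the join of the elements of~$B$ below it. Every
strict step in a chain passes above a new element of~$B$, so
$\hgt(L)\le|B|$.

By the Knaster--Tarski theorem, a monotone map $\varphi$ on a complete
lattice has a least fixpoint $\mu\varphi$ and a greatest fixpoint
$\nu\varphi$, and $x\sqsubseteq\varphi(x)$ implies
$x\sqsubseteq\nu\varphi$. On a finite lattice, the Kleene iterates
$\varphi^l(\bot)$ ascend to $\mu\varphi$ and the iterates
$\varphi^l(\top)$ descend to $\nu\varphi$.

\section{Systems of Fixpoint Equations}

We use the standard notion of solution~\cite{BKMP}, which is the one
characterized by the fixpoint games employed in~\cite{HS}.

\begin{definition}\upshape\label{def:system}
A \emph{system}~$f$ is a list of equations
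$X_i=_{\eta_i}f_i(X_0,\dots,X_k)$, $i\in[k]$, with monotone
$f_i\colon L^{k+1}\to L$ and $\eta_i\in\{\mu,\nu\}$. We also write $f$
for the map $(f_0,\dots,f_k)\colon L^{k+1}\to L^{k+1}$. For $x\in L$,
the system $f^x$ arises by dropping the last equation and substituting
$x$ for~$X_k$. The \emph{solution}
$\sem f=(\sem{X_0},\dots,\sem{X_k})$ is defined recursively. The empty
system has the empty tuple as its solution, and otherwise
\[
  \sem f=\sigma(\eta_k\varphi),\qquad\text{where}\quad
  \sigma(x)=(\sem{f^x},x)\quad\text{and}\quad
  \varphi(x)=f_k(\sigma(x)).
\]
The \emph{dual} of~$f$ has the same functions, with the order of $L$
reversed and with $\mu$ and~$\nu$ interchanged.
\end{definition}

Three facts follow by immediate induction on the number of equations.
Solutions depend monotonically on the functions~$f_i$, so $\sigma$ and
$\varphi$ are monotone and the definition makes sense. The solution
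satisfies $f(\sem f)=\sem f$. The dual system has the same solution
as~$f$.

The \emph{alternation depths} are given by $\ad(0)=0$ if $\eta_0=\nu$
and $\ad(0)=1$ otherwise, and by $\ad(i+1)=\ad(i)$ if
$\eta_{i+1}=\eta_i$ and $\ad(i+1)=\ad(i)+1$ otherwise. Thus $\ad$ is
nondecreasing, and $\ad(i)$ is even exactly when $\eta_i=\nu$. Hence
for every infinite sequence $j_1,j_2,\dots$ in~$[k]$,
\begin{equation}\label{eq:parity}
  \limsup\nolimits_l\ad(j_l)\text{ is even}
  \iff \eta_j=\nu\text{ for }j=\limsup\nolimits_l j_l .
\end{equation}
We put $d=\ad(k)$ and $H=(k+1)\cdot\hgt(L)$. A chain in $L^{k+1}$ has
at most $H$ strict steps.

\section{Traces}

A trace lists tuples $p(t)$ and records that the $j$-th component
$p_j(t)$ is justified by applying $f_j$ to the tuple at position
$e_j(t)$.

\begin{definition}[Trace]\upshape
A \emph{trace} of~$f$ consists of tuples $p(1),\dots,p(r)\in L^{k+1}$
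with $p(r)=\sem f$, and nondecreasing maps
$e_j\colon\{1,\dots,r\}\to\{0,\dots,r\}$ for $j\in[k]$. Its
\emph{graph} has the nodes $1,\dots,r$, and a $j$-labelled edge from
$t$ to~$s$ whenever $s\le e_j(t)$. We require:
\begin{description}
\item[(T1)] If $p_j(t)\ne\bot$, then $e_j(t)\ge1$ and
  $p_j(t)\sqsubseteq f_j(p(e_j(t)))$.
\item[(T2)] The dominant label $j$ of every infinite path in the graph
  has $\eta_j=\nu$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:trace}
Every system has a trace.
\end{lemma}

\begin{proof}
We use induction on the number of equations. For the empty system, take
$r=1$. Otherwise, let $\sigma$ and $\varphi$ be as in
Definition~\ref{def:system}, and choose $c_0,\dots,c_m$ ending in
$c_m=\eta_k\varphi$ as follows. If $\eta_k=\nu$, take $m=0$. If
$\eta_k=\mu$, take the Kleene iterates $c_l=\varphi^l(\bot)$.

For each~$l$, take a trace of $f^{c_l}$, with maps $e^l_j$, and append
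$c_l$ to each of its tuples. Call the resulting list \emph{block}~$l$,
and let $p$ be the concatenation of blocks $0,\dots,m$. Let $b_l$ be
the last position of block~$l$, and put $b_{-1}=0$. Then
$p(b_l)=\sigma(c_l)$, so $f_k(p(b_l))=\varphi(c_l)$, and the last tuple
is $\sem f$. For $t$ in block~$l$, put
\[
  e_j(t)=b_{l-1}+e^l_j(t-b_{l-1})\quad(j<k),\qquad
  e_k(t)=\begin{cases}b_l&\text{if }\eta_k=\nu,\\
                      b_{l-1}&\text{if }\eta_k=\mu.\end{cases}
\]
On block~$l$, these maps are nondecreasing with values between
$b_{l-1}$ and~$b_l$, so they are nondecreasing overall.

For $j<k$, (T1) is inherited from the blocks. For $j=k$, it holds
because $p_k(t)=c_l$, where $c_l=\varphi(c_l)$ if $\eta_k=\nu$, while
$c_0=\bot$ and $c_l=\varphi(c_{l-1})$ for $l>0$ if $\eta_k=\mu$.

For (T2), note that no edge leads to a later block, so an infinite path
eventually stays in one block~$l$. If it uses the label $k$ infinitely
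often, then $\eta_k=\nu$, since for $\eta_k=\mu$ all $k$-labelled edges
leave their block. If it does not, then one of its tails is a path in
the trace of $f^{c_l}$, and the inductive hypothesis applies.\qed
\end{proof}

\section{Chained Products with Universal Graphs}

We now prove the main theorem, using Lemma~\ref{lem:trace} once in each
direction.

\begin{definition}[Universal graph~\cite{CF}]\upshape
An even graph $S$ with labels in~$[d]$ is \emph{$(m,d+1)$-universal} if
every even graph with labels in $[d]$ and at most $m$ nodes has a
homomorphism into~$S$.
\end{definition}

\begin{definition}[Chained product]\upshape
Let $S=(Z,K)$ be a graph with labels in~$[d]$. For
$y\colon Z\to L^{k+1}$ and $q\in Z$, define the tuple
$y\langle q\rangle\in L^{k+1}$ and the map $G(y)\colon Z\to L^{k+1}$ by
\[
  y\langle q\rangle_j=\bigsqcup\{y_j(q')\mid q'\in K_{\ad(j)}(q)\},
  \qquad G(y)(q)=f(y\langle q\rangle).
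\]
The operator $G$ is monotone. The \emph{chained product} of $f$ and~$S$
is $Y=\nu G$.
\end{definition}

This is the construction of~\cite{HS} written without a basis;
Corollary~\ref{cor:hs} gives the original form.

\begin{theorem}\label{thm:main}
Let $Y$ be the chained product of $f$ and an even graph $S=(Z,K)$.
\begin{enumerate}
\item[\upshape(1)] We have $Y(q)\sqsubseteq\sem f$ for all $q\in Z$.
\item[\upshape(2)] If $S$ is $(H,d+1)$-universal, then $Y(q)=\sem f$
  for some $q\in Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take a trace $p(1),\dots,p(r)$ of the \emph{dual} system. Call a
pair $(q,t)$ a \emph{conflict} if $Y(q)\not\sqsubseteq f(p(t))$. Since
$f(p(r))=\sem f$, it suffices to show that there are no conflicts.

Suppose that $(q,t)$ is one. As $Y(q)=f(Y\langle q\rangle)$ and $f$ is
monotone, we have $Y\langle q\rangle\not\sqsubseteq p(t)$. So there are
$j\in[k]$ and $q'\in K_{\ad(j)}(q)$ with
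$Y_j(q')\not\sqsubseteq p_j(t)$. In particular $p_j(t)\neq\top$. By the
dual of (T1), the position $t'=e_j(t)$ is at least~$1$ and satisfies
$f_j(p(t'))\sqsubseteq p_j(t)$. Hence $(q',t')$ is again a conflict.

Repeating this step yields a path in the trace with labels
$j_1,j_2,\dots$, and a path in $S$ with labels
$\ad(j_1),\ad(j_2),\dots$. Let $j=\limsup_l j_l$. The dual of (T2)
gives $\eta_j=\mu$. As $S$ is even, \eqref{eq:parity} gives
$\eta_j=\nu$, a contradiction.

\medskip\noindent
(2) Take a trace $p(1),\dots,p(r)$ of $f$ itself, and put
\[
  z(t)=\bigsqcup_{1\le s\le t}f(p(s))\quad(0\le t\le r),\qquad
  T=\{t\ge1\mid z(t)\ne z(t-1)\}.
\]
The $z(t)$ form a chain that starts at the least tuple and ends in
$z(r)\sqsupseteq f(p(r))=\sem f$. Thus $|T|\le H$, and for
$0\le t\le r$,
\begin{equation}\label{eq:prune}
  z(t)=\bigsqcup\{z(s)\mid s\in T,\ s\le t\}.
\end{equation}
Restrict the graph of the trace to~$T$ and replace each label $j$ with
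$\ad(j)$. The result is even by (T2) and~\eqref{eq:parity}, so it has a
homomorphism $\Phi$ into~$S$. Put
\[
  y(q)=\bigsqcup\{z(t)\mid t\in T,\ \Phi(t)=q\}.
\]
We claim that $y\sqsubseteq G(y)$. For $t\in T$, $1\le s\le t$ and
$j\in[k]$, we have
\[
  p_j(s)\ \sqsubseteq\ z_j(e_j(s))\ \sqsubseteq\ z_j(e_j(t))\
  \sqsubseteq\ y\langle\Phi(t)\rangle_j .
\]
The first inequality follows from (T1), and the second holds because
$e_j$ is nondecreasing. The third follows from~\eqref{eq:prune}, since
$\Phi$ maps every element of~$T$ that is at most $e_j(t)$ into
$K_{\ad(j)}(\Phi(t))$. Applying $f$ and joining over $s\le t$ gives
$z(t)\sqsubseteq G(y)(\Phi(t))$, which proves the claim.

Therefore $y\sqsubseteq Y$. For $t=\max T$, we obtain
$\sem f\sqsubseteq z(r)=z(t)\sqsubseteq Y(\Phi(t))$, with equality
by~(1). If $T$ is empty, then $\sem f$ is the least tuple, and by~(1)
any node of~$S$ will do; there is one because $H\ge1$.\qed
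\end{proof}

The theorem of Hausmann and Schr\"oder follows by a change of notation.
Given a basis~$B$, they consider the operator $g$ on subsets of
$B\times[k]\times Z$ defined by
\begin{align*}
  g(U)&=\{(u,i,q)\mid u\sqsubseteq f_i(P^{U,q}_0,\dots,P^{U,q}_k)\},\\
  P^{U,q}_j&=\bigsqcup\{v\in B\mid
     (v,j,q')\in U\text{ for some }q'\in K_{\ad(j)}(q)\}.
\end{align*}

\begin{corollary}[{\cite[Theorem~5.3]{HS}}]\label{cor:hs}
Let $|B|=n$, and let $S$ be $(n(k+1),d+1)$-universal. For all $u\in B$
and $i\in[k]$, we have $u\sqsubseteq\sem{X_i}$ if and only if
$(u,i,q)\in\nu g$ for some $q\in Z$.
\end{corollary}

\begin{proof}
Put $U_y=\{(u,i,q)\mid u\sqsubseteq y_i(q)\}$. Since $B$ is a basis,
$y\mapsto U_y$ is an order embedding and
$P_j^{U_y,q}=y\langle q\rangle_j$, so $g(U_y)=U_{G(y)}$. Every value
of~$g$ has the form~$U_y$. Hence $\nu g=U_Y$, and
Theorem~\ref{thm:main} applies because $H\le n(k+1)$.\qed
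\end{proof}

\begin{remark}\label{rem:slip}
The statement in~\cite{HS} has $n(d+1)$ in place of $n(k+1)$, although
the witnesses constructed there have nodes in $B\times[k]$ and the
appendix works with $n(k+1)$. For $k\le d$, in particular for strictly
alternating systems, Corollary~\ref{cor:hs} includes the printed
statement. For $k>d$, the printed statement can fail. Take
$L=\{\bot,\top\}$, $B=\{\top\}$, and the system
\[
  X_0=_\mu\top,\qquad X_1=_\mu X_0,\qquad X_2=_\mu X_1,
\]
so that $n=d=1$ and $\sem{X_2}=\top$. Let $S$ have two nodes $a,b$, a
$0$-labelled loop at each, and edges from $b$ to $a$ with both labels.
This graph is $(2,2)$-universal. But $Y_2(q)=\top$ would require two
consecutive $1$-labelled edges, which $S$ does not have.
\end{remark}

\section{An Iteration Algorithm}

It remains to supply a small universal graph and to compute the chained
product. We write $h=\lceil d/2\rceil$ for the number of odd labels.

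\begin{lemma}[\cite{JL,CF}]\label{lem:univ}
For every $m\ge1$, there is an $(m,d+1)$-universal graph with at most
$m\binom{\lfloor\log m\rfloor+h}{h}$ nodes.
\end{lemma}

\begin{proof}
We define graphs $S(m,d)$ by induction on $m+d$, allowing $m=0$ and
$d=-1$ (no labels). The graph $S(0,d)$ is empty, and for $m\ge1$ the
graph $S(m,-1)$ is a single node. Both are universal and, for $m\ge1$,
within the bound. Now let $m\ge1$ and $d\ge0$, and let $R$ be a
nonempty even graph with labels in $[d]$ and at most $m$ nodes.

If $d$ is even, form $S(m,d)$ from $S(m,d-1)$ by adding all possible
$d$-labelled edges. This preserves evenness, the number of nodes,
and~$h$. A homomorphism into $S(m,d-1)$ from $R$ without its
$d$-labelled edges is then a homomorphism from $R$ into $S(m,d)$.

If $d$ is odd, let $S(m,d)$ consist of three disjoint parts
\[
  S(\lfloor m/2\rfloor,d),\qquad S(m,d-1),\qquad
  S(\lfloor m/2\rfloor,d),
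\]
together with edges of all labels from each node to all nodes in
earlier parts. Every infinite path eventually stays in one part, so
this graph is even. List the nodes of~$R$ one strongly connected
component after another, in such a way that edges between components
lead backwards. Let $C$ be the component of a median node of the list.
At most $\lfloor m/2\rfloor$ nodes precede~$C$, and at most that many
follow it. No edge inside $C$ has label~$d$, since it would lie on a
cycle whose largest label is odd. By induction, these three pieces
of~$R$ map into the three parts, and the edges between the pieces are
preserved. Finally, with $\lambda=\lfloor\log m\rfloor$, the number of
nodes is at most
\[
  2\lfloor m/2\rfloor\binom{\lambda-1+h}{h}+m\binom{\lambda+h-1}{h-1}
  \le m\binom{\lambda+h}{h}.
\]
This completes the induction.\qed
\end{proof}

\paragraph{Iteration algorithm}
Let $(Z,K)$ be a finite $(H,d+1)$-universal graph.
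\begin{enumerate}
\item[(1)] Put $y(q):=(\top,\dots,\top)$ for all $q\in Z$.
\item[(2)] Replace $y$ with $G(y)$ until it no longer changes. In doing
  so, store at each node~$q$ the latest argument $y\langle q\rangle$
  and the value $f(y\langle q\rangle)$, and evaluate $f$ again only if
  the argument has changed.
\item[(3)] Return $\bigsqcup_{q\in Z}y(q)$.
\end{enumerate}

\begin{corollary}\label{cor:qp}
The iteration algorithm returns $\sem f$ after at most
$(k+1)(H+1)|Z|$ evaluations of equations and $\mathcal O(H^2|Z|^3)$
joins and comparisons in~$L$. With the graph from Lemma~\ref{lem:univ},
the number of evaluations is at most
\[
  2H^3\binom{\lfloor\log H\rfloor+h}{h}\ \le\ 2H^{3+\log(h+1)} .
\]
\end{corollary}

\begin{proof}
The iterates descend to~$Y$, so the output is $\sem f$ by
Theorem~\ref{thm:main}. For each~$q$, the arguments $y\langle q\rangle$
descend in $L^{k+1}$ and hence take at most $H+1$ values. Each value
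costs $k+1$ evaluations. There are at most $H|Z|+1$ rounds, each with
$\mathcal O((k+1)|Z|^2)$ lattice operations. The stated bounds follow
from $k+1\le H$ and $\binom{\lambda+h}{h}\le(h+1)^\lambda$.\qed
\end{proof}

\begin{corollary}\label{cor:poly}
If $L$ has a basis of size $n$ and $d\le\log n$, then the system can be
solved with at most $2n^5(k+1)^4$ evaluations of equations.
\end{corollary}

\begin{proof}
We have $\binom{\lfloor\log H\rfloor+h}{h}\le H\cdot2^h\le Hn$ and
$H\le n(k+1)$.\qed
\end{proof}

\begin{remark}
The explicit count in~\cite{HS} is $2N^3\binom{\log N+d+2}{d+1}$
evaluations, where $N=n(k+1)$ after the correction in
Remark~\ref{rem:slip}. The binomial bound in Corollary~\ref{cor:qp}
never exceeds it. A dependence on~$k$ cannot be avoided in either
corollary, since in general every equation must be evaluated. The
lifting algorithm of~\cite{HS} does use less memory: it stores one node
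per element of $B\times[k]$, whereas the iteration algorithm stores a
constant number of tuples per node.
\end{remark}

\begin{example}
\begin{enumerate}
\item[(1)] For a powerset lattice with the basis of singletons, we have
  $\hgt(L)=n$. This is the case used in~\cite{HS} for parity games and
  for the graded and two-valued probabilistic $\mu$-calculi.
\item[(2)] The lattice of subspaces of $\mathbb F_2^m$ has height~$m$,
  while every basis of this lattice contains all $2^m-1$
  one-dimensional subspaces. Here the bound of Corollary~\ref{cor:qp}
  is quasipolynomial in $m$ and~$k$, and the bound in terms of a basis
  is exponential in~$m$.
\end{enumerate}
\end{example}

\section{Conclusion}

We have derived the chained-product theorem from a single lemma about
nested iteration. Deleting the redundant steps of a trace shows that
the chained product attains the solution, and following a trace of the
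dual system shows that it does not exceed it. The quasipolynomial bound
then needs only the size of a universal graph and the length of a
descending chain. Since finiteness of~$L$ enters only through the
length of its chains, Theorem~\ref{thm:main} and
Corollary~\ref{cor:qp} hold with the same proofs for all lattices of
finite height.

\end{document}
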